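\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Almost sure formation and stability of lattice patterns\\ in the doubly-nonlocal Fisher--KPP equation}
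\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the doubly-nonlocal Fisher--KPP equation in $\R^d$ when dispersal has a much shorter range than competition. This regime is far from the Turing threshold and has no comparison principle. Suppose that the competition kernel, periodized over a lattice, has a unique non-degenerate minimum at the origin. Then there is a stationary solution with one cluster in each cell. We prove that it is, up to translation, the long-time limit for almost every smooth positive initial condition with these periods, once the dispersal range is small enough. We also give an explicit criterion, sharp apart from borderline cases, for its stability under arbitrary small bounded perturbations on the whole space. All the hypotheses hold for smoothed top-hat kernels, with hexagonal patterns in the plane and face-centred cubic patterns in space. The results also hold with local diffusion.
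\end{abstract}

\section{Introduction}

Our goal is to show that the doubly-nonlocal Fisher--KPP equation does produce periodic patterns as long-time limits, and to decide when these patterns are stable. The equation is
\begin{equation}\label{eq:basic}
\partial_tu=\varkappa^+a^+_\sigma*u-mu-\varkappa^-u\,(a^-*u),\qquad x\in\R^d,
\end{equation}
where $\varkappa^+>m>0$, $\varkappa^->0$, the kernels $a^\pm$ are even probability densities, and $a^+_\sigma=\sigma^{-d}a^+(\cdot/\sigma)$. Thus $\sigma$ compares the range of dispersal with that of competition. Equation \eqref{eq:basic} is the mean-field limit of the Bolker--Pacala model \cite{BP,FM}. Its positive constant solution is $\theta=(\varkappa^+-m)/\varkappa^-$. With diffusion in place of the dispersal term one obtains
\begin{equation}\label{eq:local}
\partial_tu=\Delta u+\mu u(1-a^-*u).
\end{equation}

The dynamics are best understood where no patterns form. This is the case for \eqref{eq:basic} under a comparison principle \cite{FKT}, and for \eqref{eq:local} with positive definite kernels \cite{BNPR,Pou}. For other kernels, Hamel and Ryzhik \cite{HR} found periodic stationary solutions of \eqref{eq:local} for large $\mu$ by degree theory, which gives no information on stability. Near the Turing threshold and for $d=1$, small periodic solutions were constructed by Faye and Holzer \cite{FH} for \eqref{eq:local} and by Kuehn and Tkachov \cite{KT} for \eqref{eq:basic}. Both papers prove local stability for perturbations of the same period. Some of these solutions are unstable to other perturbations \cite{FH}. Far from the threshold, simulations and asymptotic analysis show regular arrays of clusters, which are hexagonal in the plane \cite{HL,PG,NBLM}. Kuehn and Tkachov motivate their stability analysis by asking whether the periodic states are seen as long-time limits. To our knowledge, no published work proves this for data far from the pattern, or proves nonlinear stability of a large-amplitude pattern of either equation on the whole space.

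We prove both statements for small $\sigma$, in every dimension. Section~\ref{sec:ass} lists the assumptions, which are explicit conditions on lattice sums of $a^-$. In Section~\ref{sec:ex} we construct a periodic solution $U_\sigma$ made of clusters of width $\sqrt\sigma$. Section~\ref{sec:stab} gives the criterion for its stability in $L^\infty(\R^d)$ (Theorem~\ref{thm:stab}). Section~\ref{sec:conv} contains the main result, Theorem~\ref{thm:conv}: \emph{for almost every periodic initial condition, however far from $U_\sigma$, the solution converges to a translate of $U_\sigma$ if $\sigma$ is small}. The key observation is that, without dispersal, the flow of $\log u$ expands volume at a rate equal to the excess of the competition energy over that of a single cluster. Section~\ref{sec:examples} verifies the assumptions for flat-topped radial kernels, and Section~\ref{sec:rel} returns to \eqref{eq:local}.

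The smallness of $\sigma$ in Theorem~\ref{thm:conv} depends on the initial condition. We treat only smooth kernels and one cluster per cell, and we do not address the wavelength selected by compactly supported data.

Several tools are borrowed. Volume arguments for finite-dimensional replicator equations go back to Eshel and Akin \cite{EA}. The logarithmic variable is standard in concentration problems \cite{PG}. We use the harmonic approximation \cite{Sim} and Grushin problems \cite{SZ}. The passage from spectral to nonlinear stability adapts the phase modulation method for reaction--diffusion equations \cite{Sch,JZ,MR}, in the $L^\infty$ form of de Rijk \cite{dR}. Reflection symmetry removes the critical term there, as in \cite{HRS}.

\section{Assumptions}\label{sec:ass}

We write $\jy=(1+|y|^2)^{1/2}$. Unless stated otherwise, $c,C$ are positive constants independent of $\sigma$, and $o(1)$ refers to $\sigma\to0$. After dividing $u$ by $\theta$ and multiplying $t$ by $\varkappa^+-m$, equation \eqref{eq:basic} becomes
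\begin{equation}\label{eq:main}
\partial_tu=F(u):=\cD u+u(1-a^-*u),
\end{equation}
with $\cD u=\gamma(a^+_\sigma*u-u)$ and $\gamma=\varkappa^+/(\varkappa^+-m)>1$. We call this the \emph{nonlocal case}. All statements and proofs also cover the \emph{local case} $\cD=\sigma^2\Delta$. For $0\le u_0\in L^\infty$ there is a unique global solution, and $0\le u\le e^t\|u_0\|_\infty$.

We assume that $a^\pm$ are smooth even probability densities such that, for some $\nu>0$,
\begin{equation}\tag{A1}\label{A1}
|\partial^\alpha a^\pm(x)|\le C_\alpha e^{-\nu|x|}\quad\text{for all }\alpha.
\end{equation}
Let $\Lambda\subset\R^d$ be a lattice, $Q$ its Voronoi cell and $\T=\R^d/\Lambda$. Let $\cB$ be the Voronoi cell of $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$. Functions and measures on $\T$ are regarded as periodic on $\R^d$. The competition created by unit masses on $\Lambda$ is $\Phi(x)=\sum_{\ell\in\Lambda}a^-(x+\ell)$. Our basic assumption is that it is weakest on the lattice itself:
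\begin{equation}\tag{A2}\label{A2}
\Phi(0)>0,\qquad \Phi(x)-\Phi(0)\ge c|x|^2\quad(x\in Q).
\end{equation}
This forces $\widehat{a^-}(k)<0$ for some $k\in\Lambda^*$, so the constant state is unstable for small $\sigma$.

Two more assumptions are needed for non-periodic perturbations. Put
\begin{gather*}
A(\xi)=\sum_\ell a^-(\ell)\cos(\xi\cdot\ell),\qquad B(\xi)=\sum_\ell\nabla a^-(\ell)\sin(\xi\cdot\ell),\\
D(\xi)=\sum_\ell\nabla^2a^-(\ell)\big(1-\cos(\xi\cdot\ell)\big)-\frac{B(\xi)\otimes B(\xi)}{A(\xi)}.
\end{gather*}
We require, for $\xi\in\cB$,
\begin{gather}
A(\xi)>0,\tag{A3}\label{A3}\\
D(\xi)\ge c|\xi|^2I.\tag{A4}\label{A4}
\end{gather}
These conditions have a variational meaning. For $\cD=0$, the equation formally decreases the energy $\frac12\int u\,a^-*u-\int u$ (cf.\ \cite{JR}). At the lattice of point masses, $A$ is the Hessian with respect to the masses. The matrix $D$ is a multiple of the Hessian with respect to the positions, after the masses have relaxed.

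Conditions \eqref{A1}--\eqref{A4} are invariant under linear changes of $x$. We may therefore assume $\frac\gamma2\int\zeta\otimes\zeta\,a^+(\zeta)\,d\zeta=I$. Then
\begin{equation}\label{eq:symbol}
c\min(|k|^2,1)\le\gamma\big(1-\widehat{a^+}(k)\big)\le|k|^2 .
\end{equation}
Finally, set $\rho=1/\Phi(0)$ and $\Omega=(\frac\rho2\nabla^2\Phi(0))^{1/2}$. Let $G$ be the multiple of $e^{-y\cdot\Omega y/2}$ with integral $\rho$. It spans the kernel of the harmonic oscillator $H^0=-\Delta+|\Omega y|^2-\operatorname{tr}\Omega$. On $G^\perp$ we have $H^0\ge2\omega$, where $\omega$ is the least eigenvalue of $\Omega$. For $b\in\C^d$,
\begin{equation}\label{eq:osc}
H^0(b\cdot y\,G)=2\Omega b\cdot y\,G,\qquad\int y\otimes y\,G\,dy=\rho\,\Omega^{-1}.
\end{equation}

\section{Existence of periodic solutions}\label{sec:ex}

Put $\eps=\sqrt\sigma$ and $y=x/\eps$. We identify a function on the torus $\R^d/\eps^{-1}\Lambda$ with its restriction to $\eps^{-1}Q$, extended by zero. On this cell $|y|$ is the distance to $\eps^{-1}\Lambda$, so it is a $1$-Lipschitz function on the torus. Let $X_j=L^2(\R^d,e^{2j|y|}dy)$ for $j=0,1,2$, and write $\|\cdot\|$ for the norm of $X_1$.

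\begin{thm}\label{thm:ex}
Let \eqref{A1} and \eqref{A2} hold. For small $\sigma$, equation \eqref{eq:main} has a smooth, positive, even, $\Lambda$-periodic stationary solution $U=U_\sigma$ such that $G_\eps(y):=\eps^dU(\eps y)$ converges to $G$ in $X_2$.
\end{thm}

In the variable $y$, the operator $-\sigma^{-1}\cD$ becomes
\[
Kw(y)=\gamma\eps^{-2}\int a^+(\zeta)\big(w(y)-w(y-\eps\zeta)\big)d\zeta,\qquad\text{respectively }K=-\Delta .
\]
Let $\cE(w)=(Kw,w)_{X_0}$ and $K_\xi=e^{-i\eps\xi\cdot y}Ke^{i\eps\xi\cdot y}$, with $\xi$ in a bounded subset of $\C^d$. By Taylor's formula and \eqref{A1}, $K_\xi\varphi\to-\Delta\varphi$ in $X_j$ for $\varphi\in C_c^\infty$.

\begin{lem}\label{lem:agmon}
Let $H_\xi=K_\xi+W$, where $W$ is real and $c|y|^2-C\le W\le C\jy^2$. The following hold for small $\eps$.
\begin{enumerate}
\item[(i)] $\Re(H_\xi w,w)_{X_j}\ge\frac12\cE(e^{j|y|}w)+c\|\jy w\|_{X_j}^2-C\|w\|_{X_0}^2$.
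\item[(ii)] A sequence with $\eps\to0$ along which $\|w\|_{X_j}$ and $\Re(H_\xi w,w)_{X_j}$ are bounded above is precompact in $X_j$.
\item[(iii)] $|z|\,\|w\|\le C\|(z+H_\xi)w\|$ if $\Re z\ge-\omega$ and $|z|$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde w=e^{j|y|}w$ and $y'=y-\eps\zeta$. In the nonlocal case,
\[
(K_\xi w,w)_{X_j}-\cE(\tilde w)=-\gamma\eps^{-2}\iint a^+(\zeta)\big(e^{f(y,y')}-1\big)\tilde w(y')\overline{\tilde w(y)}\,d\zeta\,dy,
\]
where $f=j(|y|-|y'|)-i\eps\xi\cdot(y-y')$ is antisymmetric and $|f|\le C\eps|\zeta|$. The part $e^f-1-f$ contributes $O(\|w\|_{X_j}^2)$. In the part linear in $f$ we symmetrize in $y,y'$ and use
\[
\big|\tilde w(y')\overline{\tilde w(y)}-\tilde w(y)\overline{\tilde w(y')}\big|\le2|\tilde w(y)|\,|\tilde w(y)-\tilde w(y')|.
\]
Since $\cE(\tilde w)=\frac\gamma2\eps^{-2}\iint a^+|\tilde w(y)-\tilde w(y')|^2$, we get
\begin{equation}\label{eq:form}
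|(K_\xi w,w)_{X_j}-\cE(\tilde w)|\le C\cE(\tilde w)^{1/2}\|w\|_{X_j}+C\|w\|_{X_j}^2 .
\end{equation}
In the local case \eqref{eq:form} follows from the product rule. Now (i) holds because $c|y|^2$ dominates any constant outside a fixed ball. For (iii), take the real and imaginary parts of $((z+H_\xi)w,w)_{X_1}$ and use (i) and \eqref{eq:form}. For (ii), statement (i) gives tightness of $\tilde w$. Parseval's identity on the torus and \eqref{eq:symbol} give $\|\tilde w(\cdot+b)-\tilde w\|_{X_0}^2\le C(|b|^2+\eps^2)\cE(\tilde w)$. So the Kolmogorov--Riesz theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $\mathcal K$ be the convex, weakly compact set of even probability measures $p$ on $\T$ with $\int_Q|x|^2dp\le\eta$. For $p\in\mathcal K$ the function $a^-*p$ is even and at least $\Phi(0)$. As $\eta\to0$ it tends to $\Phi$ in every $C^k$, uniformly in $p$. Fix $\eta$ so small that $a^-*p(x)-a^-*p(0)\ge c|x|^2$ on $Q$.

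The bottom of the spectrum of $-\cD+M\,a^-*p$ on $L^2(\T)$ increases continuously from $0$ to $\infty$ with $M$. Choose $M=M(p)$ so that it equals $1$, and put $V=M\,a^-*p$. In the nonlocal case the essential spectrum lies in $[\gamma,\infty)$. Hence in both cases $1$ is an isolated eigenvalue. By the Perron--Frobenius argument it is simple, and its eigenfunction is a smooth, positive, even probability density $q$. The map $p\mapsto q$ is continuous.

Since $V(0)\le1\le\max V$, we have $c\le M\le C$. A test function of width $\eps$ gives $1\le V(0)+C\sigma$. Integration of the eigenvalue equation gives $\int_Q(V-1)q=0$. Therefore
\begin{equation}\label{eq:moment}
c\int_Q|x|^2q\le\int_Q(V-V(0))q=1-V(0)\le C\sigma .
\end{equation}
So $q\in\mathcal K$ for small $\sigma$, and the Schauder--Tychonoff theorem yields a fixed point $p=q$. Then $U=Mp$ is stationary and $V=a^-*U$. By \eqref{eq:moment}, $\rho_\eps:=\int_QU\to\rho$ and $V\to\rho\Phi$ in every $C^k$.

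From now on $W(y)=\eps^{-2}(V(\eps y)-1)$ and $H=K+W$. Thus $H\ge0$ and $HG_\eps=0$, and Lemma~\ref{lem:agmon} applies. Along a subsequence, $W\to|\Omega y|^2-e$ locally uniformly for some constant $e$, and $G_\eps/\|G_\eps\|_{X_2}$ converges in $X_2$. The limit is a nonzero, non-negative eigenfunction of the harmonic oscillator. Hence it is a multiple of $G$, and $e=\operatorname{tr}\Omega$. Since $\int G_\eps\to\rho$, we conclude that $G_\eps\to G$.
\end{proof}

\section{Stability of periodic solutions}\label{sec:stab}

The linearization of \eqref{eq:main} at $U$ is $Lv=\cD v+(1-V)v-U\,a^-*v$.

\begin{thm}\label{thm:stab}
Let \eqref{A1} and \eqref{A2} hold.

\emph{(a)} Assume \eqref{A3} and \eqref{A4}. For every small $\sigma$ there are $\delta_\sigma,C_\sigma>0$ with the following property. If $u_0\ge0$ and $\delta:=\|u_0-U\|_{L^\infty(\R^d)}\le\delta_\sigma$, then there is a displacement field $\Psi(t,x)\in\R^d$ such that, for all $t\ge0$,
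\begin{gather*}
\|u(t)-U\|_\infty+\|\Psi(t)\|_\infty\le C_\sigma\delta,\\
\|u(t)-U(\cdot+\Psi(t,\cdot))\|_\infty+\|\nabla\Psi(t)\|_\infty\le C_\sigma\delta(1+t)^{-1/2}.
\end{gather*}
If in addition $u_0-U$ vanishes at infinity, then $\|u(t)-U\|_\infty\to0$.

\emph{(b)} Suppose that for some $\xi\in\cB$ either $A(\xi)<0$, or $A(\xi)>0$ and $D(\xi)$ has a negative eigenvalue. Then, for small $\sigma$, $L$ has a bounded eigenfunction whose eigenvalue has positive real part.
\end{thm}

Let $L_\xi=e^{-i\xi\cdot x}Le^{i\xi\cdot x}$, acting on $L^2(\T)$ or $C(\T)$. In the local case it has compact resolvent. In the nonlocal case it is a compact perturbation of multiplication by $1-\gamma-V$. So for all $\lambda$, respectively for $\Re\lambda>1-\gamma$, the operator $\lambda-L_\xi$ is Fredholm of index zero. In this region the generalized eigenfunctions of $L_\xi$ and of its transpose are smooth, and the spectrum is the same in both spaces.

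\begin{prop}\label{prop:spec}
Let \eqref{A1}--\eqref{A4} hold and let $\sigma$ be small. For $\xi\in\cB$ the spectrum of $L_\xi$ lies in $\{\Re\lambda\le-c\sigma|\xi|^2\}$. The only spectral point of $L_0$ on the imaginary axis is $0$, and its generalized eigenspace has the basis $\partial_1U,\dots,\partial_dU$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:spec} and Theorem~\ref{thm:stab}(b)]
\emph{Step 1: rescaling.} Let $\xi$ range over a compact subset of $\{|\Im\xi|<\nu\}$ on which $A\ne0$. Put $\Gamma(x)=\sum_\ell a^-(x+\ell)e^{-i\xi\cdot(x+\ell)}$. Direct computation gives $\Gamma(0)=A(\xi)$ and
\[
\tilde D:=\frac{\nabla\Gamma(0)\otimes\nabla\Gamma(0)}{\Gamma(0)}-\nabla^2\Gamma(0)=D(\xi)-2\rho^{-1}\Omega^2 .
\]
With $\lambda=\sigma z$, the operator $\sigma^{-1}(\lambda-L_\xi)$ becomes
\[
\cT w=(z+H_\xi)w+\eps^{-2}G_\eps(y)\,g(\eps y),\qquad g(x)=\int\Gamma(x-\eps y')w(y')\,dy'.
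\]
Let $Pw=\int yw$ and $\alpha=\eps^{-2}g(0)$. By Taylor's formula,
\begin{equation}\label{eq:g}
g=\Gamma\int w-\eps\,Pw\cdot\nabla\Gamma+O(\eps^2\|w\|)\quad\text{in }C^2.
\end{equation}
Evaluation at $0$ gives
\begin{equation}\label{eq:mass}
\int w=\eps\,\frac{Pw\cdot\nabla\Gamma(0)}{A(\xi)}+O\big(\eps^2(|\alpha|+\|w\|)\big).
\end{equation}
Hence $\nabla g(0)=\eps\tilde DPw+O(\eps^2(|\alpha|+\|w\|))$ and $\|g\|_{C^2}\le C\eps(|\alpha|+\|w\|)$. Expanding $g(\eps y)$, we obtain in $X_1$
\begin{equation}\label{eq:T}
\cT w=(z+H_\xi)w+G_\eps\,(\alpha+y\cdot\tilde DPw)+O\big(\eps(|\alpha|+\|w\|)\big).
\end{equation}

\emph{Step 2: bounded $z$.} Let $z$ range over a compact subset of $\{\Re z>-2\omega\}$. Given $f$ and $q\in\C^d$, we look for $w$ and $b\in\C^d$ with
\begin{equation}\label{eq:grushin}
\cT w-G_\eps\,y\cdot b=f,\qquad Pw=q .
\end{equation}
Take a sequence with $\eps\to0$ and $f\to0$ along which $\|w\|+|\alpha|+|b|$ is bounded. By \eqref{eq:T} and Lemma~\ref{lem:agmon}(ii), a subsequence converges, with $w$ converging in $X_1$. By \eqref{eq:mass}, the limit satisfies
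\[
(z+H^0)w=-G(\alpha+y\cdot\beta),\qquad\beta=\tilde Dq-b,\qquad\int w=0 .
\]
By \eqref{eq:osc}, $w=\kappa G-G\,y\cdot(z+2\Omega)^{-1}\beta$ with $z\kappa=-\alpha$. The condition $\int w=0$ gives $\kappa=\alpha=0$. Then $q=-\rho\,\Omega^{-1}(z+2\Omega)^{-1}\beta$, that is,
\[
b=E_0(z,\xi)q,\qquad E_0(z,\xi):=\rho^{-1}z\,\Omega+D(\xi).
\]
In particular the limit is zero if $q=0$. Arguing by contradiction, we get $\|w\|+|\alpha|+|b|\le C(\|f\|+|q|)$ for small $\eps$. Since \eqref{eq:grushin} has index zero, it is uniquely solvable. For $f=0$ write $b=E_\eps(z,\xi)q$. The matrix $E_\eps$ is holomorphic, and $E_\eps\to E_0$ locally uniformly. The equation $\cT w=f$ is \eqref{eq:grushin} with $b=0$. Hence $\cT$ is invertible exactly when $E_\eps$ is, and $\|\cT^{-1}\|\le C(1+|E_\eps^{-1}|)$.

If $D(\xi)$ has a negative eigenvalue, then $\det E_0(\cdot,\xi)$ has a positive zero. Hurwitz's theorem proves (b) in this case.

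Now assume \eqref{A3} and \eqref{A4}. The reflection $y\mapsto-y$ shows that $E_\eps(z,-\xi)=E_\eps(z,\xi)$. At $(z,\xi)=(0,0)$ the kernel of $\cT$ contains the functions $\partial_jG_\eps$, which are independent because $U$ concentrates. By uniqueness in \eqref{eq:grushin}, $P$ is injective on this kernel. So the kernel has dimension exactly $d$, and $E_\eps(0,0)=0$. Cauchy's estimates now give
\[
|E_\eps-E_0|\le o(1)\,(|z|+|\xi|^2)\qquad(\xi\in\cB).
\]
Let $c_1$ be small. By \eqref{A4}, $|(E_0q,q)|\ge c(|z|+|\xi|^2)|q|^2$ whenever $\Re z\ge-c_1|\xi|^2$. For such $z$ with $|z|\le R$, and for $\eps<\eps_0(R)$, it follows that
\[
\|\cT^{-1}\|\le C(|z|+|\xi|^2)^{-1},\qquad(z,\xi)\ne(0,0).
\]
For $\xi=0$ this bound also excludes Jordan chains at $z=0$.

\emph{Step 3: large $z$.} Let $\xi$ be real, $\eps\to0$, $|z|\to\infty$ and $\Re z\ge-\omega$. Suppose that $\cT w=\iota\eps^{-2}G_\eps$, where either $\iota=0$, or $\iota=1$ and $|\lambda|\ge c$. Put $\beta=(\alpha-\iota\eps^{-2})/z$. For $\varphi\in C_c^\infty$, \eqref{eq:T} gives
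\[
(z+H_\xi)(w+\beta\varphi)=z\beta(\varphi-G_\eps)+\beta H_\xi\varphi+O(\|w\|+\eps|\alpha|).
\]
Apply Lemma~\ref{lem:agmon}(iii) and let $\varphi$ approximate $G$. This yields $w=-\beta G+o(|\beta|+\iota)$. By \eqref{eq:g}, $\lambda\beta+\iota=g(0)=A(\xi)\int w+o(\|w\|)$. Thus
\begin{equation}\label{eq:large}
(\lambda+\rho A(\xi))\beta=-\iota+o(|\beta|+\iota).
\end{equation}
If $\iota=0$ and $w\ne0$, then $\lambda+\rho A(\xi)\to0$. Under \eqref{A3} this contradicts $\Re\lambda\ge-\omega\sigma$. So there is $R$ such that, for small $\eps$, no eigenvalue has $|z|\ge R$ and $\Re z\ge-\omega$. Together with Step 2, this proves the proposition.

Finally, let $A(\xi)<0$. Take a closed disc in the right half-plane centred at $-\rho A(\xi)$. If it contains no eigenvalue, then for $\iota=1$ the integral $\int w$ is holomorphic in $\lambda$ on the disc. By \eqref{eq:large}, it converges to $\rho/(\lambda+\rho A(\xi))$ uniformly on the boundary. This contradicts Cauchy's theorem and completes the proof of (b).
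\end{proof}

For the rest of this section, \eqref{A1}--\eqref{A4} hold, $\sigma$ is fixed, and constants may depend on it. Operator norms are taken in $BUC(\R^d)$.

\begin{lem}\label{lem:semigroup}
There are a smooth, even, periodic linear form $U_1(x)[\,\cdot\,]$ on matrices and vector-valued operators $S(t)$, smooth in $t$ and zero for $t\le1$, such that
\begin{gather*}
e^{tL}f=\nabla U\cdot S(t)f+U_1[\nabla S(t)f]+\tilde S(t)f,\\
\|\nabla^j\partial_t^kS(t)\|\le C(1+t)^{-j/2-k},\qquad\|\tilde S(t)\|\le C(1+t)^{-1}.
\end{gather*}
If $\cQ$ is smooth, even and periodic, then
\begin{equation}\label{eq:gain}
\|\nabla^jS(t)(\cQ f)\|_\infty\le C(1+t)^{-j/2}\big((1+t)^{-1/2}\|f\|_\infty+\|\nabla f\|_\infty\big).
\end{equation}
If $f$ vanishes at infinity, then so do $S(t)f$ and its derivatives, and $\|S(t)f\|_\infty\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For small $\xi$, let $\Pi_\xi$ be the spectral projection for the $d$ eigenvalues of $L_\xi$ near $0$. Put $\varphi_\xi=\Pi_\xi\nabla U$, a row vector. Write $\Pi_\xi f=\varphi_\xi\int_Q\varphi_\xi^*f$ and $L_\xi\varphi_\xi=\varphi_\xi\mathsf M_\xi$. All these objects are holomorphic in $\xi$. By reflection, $\varphi_{-\xi}(x)=-\varphi_\xi(-x)$, $\mathsf M_{-\xi}=\mathsf M_\xi$, and $\varphi_0^*$ is odd. Define $U_1$ by
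\[
\varphi_\xi b=\nabla U\cdot b+U_1[i\,b\otimes\xi]+O(|\xi|^2|b|).
\]
Then $U_1$ is real and even. Since $\mathsf M_0=0$, the matrices $\mathsf M_\xi/|\xi|^2$ are bounded, and their spectra lie in $\{\Re\lambda\le-c\}$. Hence $|e^{t\mathsf M_\xi}|\le Ce^{-ct|\xi|^2}$. Using $|\nabla\mathsf M_\xi|\le C|\xi|$ and Duhamel's formula, we get
\begin{equation}\label{eq:symbolbound}
|\partial_\xi^\alpha e^{t\mathsf M_\xi}|\le C_\alpha(1+t)^{|\alpha|/2}e^{-ct|\xi|^2}.
\end{equation}

For $f$ of compact support, let $\check f_\xi(x)=\sum_\ell f(x+\ell)e^{-i\xi\cdot(x+\ell)}$. Then
\[
e^{tL}f=|\cB|^{-1}\int_\cB e^{i\xi\cdot x}e^{tL_\xi}\check f_\xi\,d\xi .
\]
Let $\chi$ be an even cutoff with small support that equals $1$ near $\xi=0$. The semigroups $e^{tL_\xi}$ are analytic and depend holomorphically on $\xi$. By Proposition~\ref{prop:spec}, compactness and Cauchy's estimates, $e^{tL_\xi}(1-\chi\Pi_\xi)$ and its $\xi$-derivatives decay exponentially on $C(\T)$. For $f$ supported in a fixed neighbourhood of $\ell+Q$, integrate by parts $d+1$ times in $\xi$. The corresponding part of $e^{tL}f(x)$ is then bounded by $Ce^{-ct}\langle x-\ell\rangle^{-d-1}\|f\|_\infty$. Summing over a periodic partition of unity, we see that this part has norm at most $Ce^{-ct}$.

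The remaining part has the kernel
\[
|\cB|^{-1}\int\chi(\xi)e^{i\xi\cdot(x-x')}\varphi_\xi(x)\,e^{t\mathsf M_\xi}\varphi_\xi^*(x')\,d\xi .
\]
Define $S(t)$ by omitting $\varphi_\xi(x)$ and multiplying by a smooth function of $t$ that equals $0$ for $t\le1$ and $1$ for $t\ge2$. Consider any kernel of this type whose amplitude vanishes to order $j$ at $\xi=0$. By \eqref{eq:symbolbound} and integration by parts, it is bounded by
\[
C(1+t)^{-(d+j)/2}\big(1+|x-x'|/\sqrt{1+t}\big)^{-d-1}.
\]
This proves all claims except \eqref{eq:gain}. For \eqref{eq:gain}, the difference $\varphi_\xi^*-\varphi_0^*$ gains a factor $\xi$. Each component of $\varphi_0^*\cQ$ is odd, so it is the divergence of a smooth periodic field. Integration by parts in $x'$ then produces either a factor $\xi$ or a derivative of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(a)]
\emph{Step 1: regularization.} In the local case put $\bar u(t)=u(t+1)$. In the nonlocal case put
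\[
\bar u=u-(u_0-U)\exp\Big(-\int_0^t(\gamma-1+a^-*u)\,ds\Big).
\]
Then $\bar u(0)=U$ and $\partial_t\bar u=\gamma a^+_\sigma*u-(\gamma-1+a^-*u)\bar u$. In both cases, as long as $\|\bar u\|_\infty\le\|U\|_\infty+1$, we have
\[
\partial_t\bar u=F(\bar u)+g,\qquad\|g(t)\|_\infty\le C\delta e^{-ct},\qquad\|\bar u(t)\|_{C^8}\le C .
\]
The last bound follows from parabolic smoothing, respectively by differentiating the damped equation above in $x$. Moreover, $v_0=\bar u(0)-U$ satisfies $\|v_0\|_\infty\le C\delta$. It suffices to prove the theorem for $\bar u$.

\emph{Step 2: modulation.} For $\|\nabla\psi\|_\infty\le\frac12$ let $\Xi(x)=x-\psi(x)$ and $F_\psi(f)=F(f\circ\Xi^{-1})\circ\Xi$. To obtain $F_\psi$ from $F$, one replaces $\nabla$ by $(\nabla\Xi)^{-\top}\nabla$ and each convolution by
\[
\int a(\Xi(x)-\Xi(x'))f(x')\det\nabla\Xi(x')\,dx'.
\]
So $F_\psi$ depends on $\psi$ only through $\nabla\psi$. The linear part of $F_\psi(U+v)$ at $(\psi,v)=0$ is $L(v+\psi\cdot\nabla U)$. Let $\cN(\psi,v)$ be the remainder, and put
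\[
[\psi,v]_x=\sup_{x'}\,\langle x-x'\rangle^{-1}\big(|\nabla\psi|+|\nabla^2\psi|+|v|+|\nabla v|+|\nabla^2v|\big)(x').
\]
Suppose that $\|\nabla\psi\|_{C^1}+\|v\|_{C^2}$ is small. By \eqref{A1} and $|\Xi(x)-\Xi(x')|\ge\frac12|x-x'|$, the second derivative of $\cN(\cdot,\cdot)(x)$ is a bounded bilinear form for $[\,\cdot\,]_x$. Hence
\begin{equation}\label{eq:lip}
|\cN(\psi_1,v_1)-\cN(\psi_2,v_2)|(x)\le C\big([\psi_1,v_1]_x+[\psi_2,v_2]_x\big)[\psi_1-\psi_2,v_1-v_2]_x .
\end{equation}
For a constant matrix $Z$, the function $\cN(Zx,U_1[Z])$ is even and periodic. So it equals $\cQ[Z,Z]+O(|Z|^3)$, where $\cQ$ is smooth, even and periodic. Now let $v=U_1[\nabla\psi]+r$, and apply \eqref{eq:lip} with $Z=\nabla\psi(x)$ at each point $x$. We obtain
\begin{equation}\label{eq:quad}
\big\|\cN(\psi,v)-\cQ[\nabla\psi,\nabla\psi]\big\|_\infty\le C\big(\|\nabla\psi\|_{C^2}+\|r\|_{C^2}\big)\big(\|\nabla^2\psi\|_{C^1}+\|r\|_{C^2}\big)+C\|\nabla\psi\|_\infty^3 .
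\end{equation}

For time-dependent $\psi$, the function $v=\bar u\circ\Xi-U$ satisfies
\[
(\partial_t-L)(v+\psi\cdot\nabla U)=N:=\cN(\psi,v)+\partial_t\psi\cdot\big(\nabla U-(\nabla\bar u)\circ\Xi\big)+g\circ\Xi .
\]
We choose
\[
\psi(t)=S(t)v_0+\int_0^tS(t-s)N(s)\,ds .
\]
Since $S$ vanishes on $[0,1]$, this formula defines $\psi$ successively on unit time intervals, as long as $\|\nabla\psi\|_\infty\le\frac12$. By Duhamel's formula, $v=U_1[\nabla\psi]+r$ with
\[
r(t)=\tilde S(t)v_0+\int_0^t\tilde S(t-s)N(s)\,ds .
\]

\emph{Step 3: closing the estimates.} Let $\eta(t)$ be the supremum over $s\le t$ of
\[
\|\psi\|_\infty+(1+s)^{1/2}\|\nabla\psi\|_\infty+(1+s)^{9/10}\big(\|\nabla^2\psi\|_{C^7}+\|\partial_t\psi\|_\infty+\|r\|_\infty\big).
\]
While $\eta$ is small, Step 1 gives $\|r\|_{C^8}\le C$. By interpolation, $\|r\|_{C^2}\le C\eta^{3/4}(1+t)^{-27/40}$. Put $\kappa=\delta+\eta^{3/2}$. Then \eqref{eq:quad} yields
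\[
\|N-\cQ[\nabla\psi,\nabla\psi]\|_\infty+\|\nabla(\nabla\psi\otimes\nabla\psi)\|_\infty\le C\kappa(1+t)^{-9/8},\qquad\|N\|_\infty\le C\kappa(1+t)^{-1}.
\]
By Lemma~\ref{lem:semigroup}, for $j=0,1$,
\begin{equation}\label{eq:duh}
\|\nabla^jS(t-s)N(s)\|_\infty\le C\kappa(1+t-s)^{-j/2}\big((1+t-s)^{-1/2}(1+s)^{-1}+(1+s)^{-9/8}\big).
\end{equation}
Integration in $s$ gives $\|\nabla^j\psi\|_\infty\le C\kappa(1+t)^{-j/2}$. The other three norms in $\eta$ are at most
\[
C\kappa(1+t)^{-1}+C\kappa\int_0^t(1+t-s)^{-1}(1+s)^{-1}ds\le C\kappa(1+t)^{-9/10}.
\]
Thus $\eta\le C(\delta+\eta^{3/2})$. By continuity, $\eta\le C\delta$ for all times. The stated bounds follow with $\Psi=\psi\circ\Xi^{-1}$.

Suppose finally that $u_0-U$ vanishes at infinity. This property is preserved by the equation. By interpolation it extends to the derivatives of $\bar u-U$. By \eqref{eq:lip} and induction over unit intervals, it holds for $N(s)$ at every $s$. So $S(t)v_0+\int_0^TS(t-s)N(s)\,ds\to0$ uniformly for each $T$. By \eqref{eq:duh}, the integral over $[T,t]$ is at most $CT^{-1/8}+Ct^{-1/2}\log t$. Hence $\|\psi(t)\|_\infty\to0$.
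\end{proof}

\section{Convergence to periodic solutions}\label{sec:conv}

We now show that $U_\sigma$ is reached from almost all periodic data. Some data must be excluded, for example those with a finer lattice of periods.

List the functions $\cos(k\cdot x)$, $\sin(k\cdot x)$, one pair for each $\pm k\in\Lambda^*\setminus\{0\}$, in order of increasing $|k|$ as $e_1,e_2,\dots$. Then
\[
\Phi(x-x')=\phi_0+\sum_{j\ge1}\phi_je_j(x)e_j(x'),
\]
where $\phi_j$ decays faster than any power of $j$. Let $b_j>0$ be any sequence with the same decay property and $\sum|\phi_j|/b_j<\infty$, for instance $b_j=|\phi_j|^{1/2}+e^{-j}$. Let $\vartheta_j$ be independent standard Cauchy variables. Almost surely $|\vartheta_j|\le j^2$ for large $j$, so $\sum b_j\vartheta_je_j$ is smooth.

\begin{thm}\label{thm:conv}
Let \eqref{A1} and \eqref{A2} hold. There is a residual subset $\cG$ of the positive functions in $C^\infty(\T)$ with the following properties.

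\emph{(a)} For every positive $u_*\in C^\infty(\T)$, almost surely $u_*\exp(\sum b_j\vartheta_je_j)\in\cG$.

\emph{(b)} For every $u_0\in\cG$ there is $\sigma_0>0$ such that, for all $\sigma<\sigma_0$, the solution of \eqref{eq:main} converges uniformly and exponentially fast to a translate of $U_\sigma$ as $t\to\infty$.
\end{thm}

Continuous dependence on the data and Theorem~\ref{thm:stab} extend this to nearby non-periodic data.

\begin{cor}\label{cor:open}
Let \eqref{A1}--\eqref{A4} hold, let $u_0\in\cG$, and let $\sigma$ be small enough. Then every solution starting in some $L^\infty(\R^d)$-neighbourhood of $u_0$ satisfies
\[
\|u(t)-U(\cdot+\Psi(t,\cdot))\|_\infty+\|\nabla\Psi(t)\|_\infty=O(t^{-1/2})
\]
for a bounded field $\Psi$.
\end{cor}

For a positive periodic solution put
\[
M=\int_Qu,\qquad p=\frac uM,\qquad\cJ(p)=\int_Qp\,a^-*p-\Phi(0).
\]
By \eqref{A2}, $\cJ\ge0$. Integration of \eqref{eq:main} gives
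\begin{equation}\label{eq:M}
(1/M)'=-1/M+\Phi(0)+\cJ(p),
\end{equation}
so $M$ stays between two positive constants. We define $\cG$ as the set of data for which $\cJ(p(t))\to0$ under the equation \emph{without dispersal}, $\partial_tu=u(1-a^-*u)$.

\begin{lem}\label{lem:volume}
The set $\cG$ is residual and satisfies (a). If $u_0\in\cG$, then the solution without dispersal satisfies $M\to\rho$, and there are points $x_*(T)$ such that
\begin{equation}\label{eq:start}
\big\|T^{-1}\nabla\log u(T)+\rho\nabla\Phi(\cdot-x_*(T))\big\|_{C^1}\to0\qquad(T\to\infty).
\end{equation}
\end{lem}

\begin{proof}
Change time by $ds=M\,dt$. Then $p=e^h/\int_Qe^h$, where $\partial_sh=-a^-*p$. The derivative $d\cJ/ds$ is $-2$ times the variance of $a^-*p$ under $p$. So $\cJ$ is non-increasing, and $\cG=\bigcap_n\bigcup_s\{\cJ(s)<1/n\}$ is a $G_\delta$ set.

Take the random datum of (a). First replace $\Phi$ by its partial sum $\Phi_n$, with $n$ even, and condition on $\vartheta_j$ for $j>n$. Up to additive constants in $h$, the flow moves only the first $n$ coefficients:
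\[
\dot\vartheta_j=-\frac{\phi_j}{b_j}\int_Qe_jp,\qquad j\le n .
\]
Since $\sum_{j\le n}\phi_je_j(x)^2=\Phi_n(0)-\phi_0$, the divergence of this vector field is
\[
-\sum_{j\le n}\phi_j\Big(\int_Qe_j^2p-\Big(\int_Qe_jp\Big)^2\Big)=\iint_{Q\times Q}\Phi_n(x-x')p(x)p(x')-\Phi_n(0)=:\cJ_n(p).
\]
In time $s$ the coefficient $\vartheta_j$ moves by at most $s|\phi_j|/b_j$. A shift by $a$ lowers the Cauchy density at most by the factor $(1+|a|)^2$. Let $f$ be the joint density of $\vartheta_1,\dots,\vartheta_n$. By Liouville's formula,
\[
1=\int f(\vartheta(s))\exp\Big(\int_0^s\cJ_n\Big)d\vartheta(0)\ge e^{-\Sigma(s)}\,\mathbb E\exp\Big(\int_0^s\cJ_n\Big),
\]
where
\[
\Sigma(s)=2\sum_{j\ge1}\log\big(1+s|\phi_j|/b_j\big).
\]
Since $\Phi_n\to\Phi$ uniformly, the flows converge on bounded time intervals. Fatou's lemma gives $\mathbb E\exp(\int_0^s\cJ)\le e^{\Sigma(s)}$. As $\cJ$ is non-increasing, for each $\eta>0$,
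\[
\mathbb P(\cJ(s)\ge\eta)\le e^{\Sigma(s)-\eta s}.
\]
By dominated convergence $\Sigma(s)=o(s)$. This proves (a). Replacing $b_j$ by $b_j/n$ and letting $n\to\infty$ shows that $\cG$ is dense.

Now let $u_0\in\cG$. Then $M\to\rho$ by \eqref{eq:M}. With $\bar u=T^{-1}\int_0^Tu\,dt$ we have
\[
\log u(T)=\log u_0+T(1-a^-*\bar u).
\]
Since $M(T)\ge c$, there is a point $x_*$ with $a^-*\bar u(x_*)\le1+C/T$. Therefore
\[
\int_Q\big(\Phi(x_*-x)-\Phi(0)\big)\bar u(x)\,dx\le1-\Phi(0)\int_Q\bar u+\frac CT\to0 .
\]
By \eqref{A2}, $\bar u$ concentrates at $x_*$, and its mass tends to $\rho$. This gives \eqref{eq:start}.
\end{proof}

\begin{lem}\label{lem:gap}
We have $\nabla G_\eps\to\nabla G$ in $X_1$. For $j=1,2$ and a large constant $C_1$, the inner product $(\cdot,\cdot)_*=(\cdot,\cdot)_{X_j}+C_1(\cdot,\cdot)_{X_0}$ satisfies
\[
(Hr,r)_*\ge c\|\jy r\|_{X_j}^2\qquad\text{for real $r$ with }(r,G_\eps)_{X_0}=0 .
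\]
\end{lem}

\begin{proof}
The function $H\partial_kG_\eps=-(\partial_kW)G_\eps$ is bounded in $X_1$. Suppose that $\|\partial_kG_\eps\|\to\infty$ along a sequence. Then the normalized functions are precompact by Lemma~\ref{lem:agmon}(ii) and tend to zero as distributions, which is impossible. So $\partial_kG_\eps$ is bounded and precompact, and its limit is $\partial_kG$.

By Lemma~\ref{lem:agmon}(i), for the second claim it suffices to show that $(Hr,r)_{X_0}\ge c\|r\|_{X_0}^2$. Otherwise there is a normalized sequence with $(Hr,r)_{X_0}\to0$, and a subsequence converges in $X_0$. Since $H\ge0$, the Cauchy--Schwarz inequality shows that the limit solves $H^0r=0$. It is also nonzero and orthogonal to $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
It remains to prove (b). Constants may depend on $u_0$. We choose $\delta$ small, then $T$ large, and finally $\sigma$ small. By $o_T(1)$ we mean a quantity that is small once $T$ is large and $\sigma$ is small in terms of $T$.

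\emph{Step 1: concentration up to the time $t_1=\delta/\sigma$.} The function $h=\log u$ solves
\[
\partial_th=1-a^-*u+\cR ,
\]
where $\cR=\gamma\int a^+(\zeta)(e^{h(x-\sigma\zeta)-h(x)}-1)\,d\zeta$, respectively $\cR=\sigma^2(\Delta h+|\nabla h|^2)$. Let $n(t)=\|\nabla h\|_{C^3}$, and suppose that $\sigma n$ is small. For $1\le|\alpha|\le4$, $\partial^\alpha\cR$ consists of a term linear in $\partial^\alpha h$, which obeys the maximum principle, and of terms of size $O(\sigma^2n^2)$. All derivatives of $a^-*u$ are bounded, because $M$ is. Hence $n(t)\le n(0)+C\int_0^t(1+\sigma^2n^2)$. For small $\delta$ and $t\le t_1$ it follows that
\begin{equation}\label{eq:R}
n(t)\le C(1+t),\qquad\|\cR\|_{C^2}\le C\sigma^2(1+t)^2 .
\end{equation}
The second bound uses the evenness of $a^+$. In particular, on $[0,T]$ the function $h$ converges in $C^2$, as $\sigma\to0$, to its counterpart without dispersal.

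Let $\Theta=-h/t$ and $x_*=x_*(T)$. Fix a small $\eta>0$ depending only on $\Phi$. We claim that
\begin{equation}\label{eq:boot}
\|\nabla\Theta(t)-\rho\nabla\Phi(\cdot-x_*)\|_{C^1}\le\eta\qquad(T\le t\le t_1).
\end{equation}
At $t=T$ the left side is $o_T(1)$ by \eqref{eq:start}. While \eqref{eq:boot} holds, \eqref{A2} shows that $\Theta(t)$ has a unique minimum point $x_t$, which is uniformly non-degenerate, and
\begin{equation}\label{eq:well}
c|x|^2\le\Theta(t,x_t+x)-\Theta(t,x_t)\le C|x|^2\qquad(x\in Q).
\end{equation}
So the second moment of $p$ about $x_t$ is $O(1/t)$. Hence $\cJ=O(1/t)$, $M=\rho+o_T(1)$ by \eqref{eq:M}, and $a^-*u=M\Phi(\cdot-x_t)+O(t^{-1/2})$ in $C^2$. Differentiating $\nabla h(t,x_t)=0$ and using \eqref{eq:R}, we find
\[
|\dot x_t|\le Ct^{-1}(t^{-1/2}+\sigma^2t^2),\qquad\text{so}\qquad|x_t-x_*|\le o_T(1)+C\delta^2 .
\]
Now use
\[
t\,\Theta(t)=T\,\Theta(T)+\int_T^t(a^-*u-1-\cR)\,ds .
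\]
It shows that the left side of \eqref{eq:boot} is at most $o_T(1)+C\delta^2<\eta/2$. This proves the claim.

From now on $\delta$ and $T$ are fixed. By \eqref{eq:M}, $M(t_1)=\rho+o(1)$. Put $w_1(y)=u(t_1,x_{t_1}+\eps y)/u(t_1,x_{t_1})$. By \eqref{eq:well},
\[
e^{-C|y|^2}\le w_1\le e^{-c|y|^2}.
\]
By \eqref{eq:R}, the odd part of $\log w_1$ is $O(\eps|y|^3)$. So the odd part of $w_1$ is $o(1)$ in $X_1$.

\emph{Step 2: the equation on the scale of the cluster.} Let $\tau=\sigma(t-t_1)$, and let $x_c(\tau)$ be a moving centre. Put
\[
\pi(\tau,y)=\eps^dp(t,x_c+\eps y),\qquad\bar y=\int y\pi,\qquad\varrho=\|\pi-G_\eps/\rho_\eps\|,\qquad\mu=\frac1M-\frac1{\rho_\eps}.
\]
Up to a factor depending only on $\tau$, $\pi$ solves
\begin{equation}\label{eq:w}
\partial_\tau w=-Hw+\eps^{-1}\dot x_c\cdot\nabla w-Yw .
\end{equation}
Here $Y(y)=\eps^{-2}(f(\eps y)-f(0))$ and $f=(a^-*u)(x_c+\cdot)-V$. Suppose that $\varrho$ is bounded. By Taylor's formula,
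\[
(a^-*p)(x_c+\cdot)=V/\rho_\eps-\eps\bar y\cdot\nabla\Phi+O(\eps^2\varrho)\quad\text{in }C^2 .
\]
Since $\rho\nabla^2\Phi(0)=2\Omega^2$, it follows that
\begin{equation}\label{eq:Y}
Y=-2\Omega\bar y\cdot\Omega y+O\big((|\mu|+o(1)\varrho)\jy^2\big).
\end{equation}
It also follows that $\cJ(p)-\cJ(U/\rho_\eps)=O(\eps^2\varrho)$. Since \eqref{eq:M} holds for $U$ as well,
\begin{equation}\label{eq:mu}
\frac d{d\tau}\mu^2\le-\eps^{-2}\mu^2+C\eps^2\varrho^2 .
\end{equation}

\emph{Step 3: approach to $G_\eps$.} Keep $x_c=x_{t_1}$ fixed, and let $w$ be the multiple of $\pi$ that solves \eqref{eq:w} with $w(0)=w_1$. Let $w^0$ solve $\partial_\tau w^0=-Hw^0$, starting from the even part of $w_1$. Then $w^0$ is even and positive, and $(w^0,G_\eps)_{X_0}\ge c$ is conserved. By Lemma~\ref{lem:gap},
\[
w^0=\kappa G_\eps+O(e^{-c\tau})\quad\text{in }X_2,\qquad c\le\kappa\le C .
\]
Also $\int w^0\ge c$, because $G$ is bounded and $(w^0,G)_{X_0}\ge c$.

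Put $r=w-w^0$. While $\|r\|$ is small, we have $\varrho\le C$, $|\bar y|\le C\|r\|$ and $\mu=o(1)$. So $|Y|\le C\|r\|\jy+o(1)\jy^2$. From $\partial_\tau r=-Hr-Yr-Yw^0$ and Lemma~\ref{lem:agmon}(i) we get
\[
\frac d{d\tau}\|r\|^2\le C\|r\|^2+o(1).
\]
Thus $r=o(1)$ on bounded intervals of $\tau$. At any fixed time $\tau_1$ we conclude that $\varrho+|\mu|\le Ce^{-c\tau_1}+o(1)$.

\emph{Step 4: convergence.} For $\tau\ge\tau_1$, move the centre according to $\dot x_c=2\eps\Omega\bar y$. Write the appropriate multiple of $\pi$ as $G_\eps+r$, with $(r,G_\eps)_{X_0}=0$. For small $r$, the norm $\|r\|$ is comparable to $\varrho$. We have
\[
\partial_\tau r=-Hr+\mathcal Z(G_\eps+r)+\beta(G_\eps+r),\qquad\mathcal Z=2\Omega\bar y\cdot\nabla-Y,
\]
where $\beta(\tau)$ is determined by the orthogonality condition. The motion of the centre was chosen to exploit the identity $(\nabla+\Omega y)G=0$. Indeed, by \eqref{eq:Y} and Lemma~\ref{lem:gap},
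\[
\|\mathcal ZG_\eps\|\le C|\mu|+o(1)\|r\| .
\]
Integrating the transport term by parts, we also obtain (with $j=1$ in Lemma~\ref{lem:gap})
\[
|(\mathcal Zr,r)_*|\le C(\|r\|+|\mu|)\|\jy r\|^2,\qquad|\beta|\le C|\mu|+o(1)\|r\|+C\|r\|^2 .
\]
So $\frac d{d\tau}\|r\|_*^2\le-c\|r\|_*^2+C\mu^2$ as long as $\|r\|+|\mu|$ is below a threshold independent of $\eps$. By Step 3 this is the case at a suitable $\tau_1$. Adding \eqref{eq:mu}, we see that $\|r\|_*^2+\mu^2$ decays exponentially.

Hence $x_c$ converges, and $v=u-U(\cdot-x_c(\infty))$ decays exponentially in $L^2(\T)$. In the local case, parabolic smoothing gives uniform decay. In the nonlocal case, uniform decay follows from $\partial_tv=-(\gamma-1+a^-*u)v+O(\|v\|_{L^2(\T)})$.
\end{proof}

\section{Examples}\label{sec:examples}

We first treat radial kernels with a flat or hollow top. Let $\Lambda_1$ be $\mathbb Z$, the hexagonal lattice, the face-centred cubic lattice or $E_8$, scaled to have minimal distance $1$. The covering radius $r_d$ equals $1/2$, $1/\sqrt3$, $1/\sqrt2$, $1/\sqrt2$, respectively.

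\begin{thm}\label{thm:radial}
Let $d\in\{1,2,3,8\}$, and let $a^-(x)=f(|x|)$ be a smooth probability density. Suppose that $f>0$ on $[0,1)$, $f=0$ on $[1,\infty)$ and $f\ge f(0)$ on $[0,r_d]$. Then \eqref{A2}--\eqref{A4} hold with $\Lambda=l\Lambda_1$ for some $l<1$.
\end{thm}

Up to scaling, this includes the indicator of the unit ball mollified by any smooth radial bump that is positive exactly on a ball of radius at most $1/6$.

\begin{proof}
Let $\cR$ be the set of unit vectors of $\Lambda_1$. We use the following facts about these root lattices \cite[Chapters 4 and 21]{CS}. The set $\cR$ generates $\Lambda_1$, and all other nonzero lattice vectors have length at least $\sqrt2$. The Voronoi cell is $Q_1=\{x:2x\cdot e\le1\text{ for all }e\in\cR\}$. For $d\ge2$ and $e\in\cR$, the vectors $e'\in\cR$ with $e\cdot e'=\frac12$ span $\R^d$.

We draw two consequences. First, let $0\ne x\in Q_1$ and $s=\max_e2x\cdot e\in(0,1]$. Then $x/s\in Q_1$, so $|x|^2\le r_d^2s^2<s$. Thus
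\begin{equation}\label{eq:near}
\min_{e\in\cR}|x-e|<1 .
\end{equation}
Second, for $q\ne0$ the vectors of $\cR$ that are not orthogonal to $q$ generate $\Lambda_1$. Indeed, if $e\perp q$, choose $e'$ as above with $e'\cdot q\ne0$ and write $e=e'+(e-e')$. By compactness it follows that, for $k$ in the Voronoi cell of $\Lambda_1^*$,
\begin{equation}\label{eq:rigid}
\sum_{e\in\cR}(1-\cos(k\cdot e))(e\cdot q)^2\ge c|k|^2|q|^2 .
\end{equation}

Fix a large $\kappa$. For small $\delta>0$, let $l$ maximize $\delta e^{\kappa(1-s)}-f(s)$ over $s\ge\frac12$. Then $l\le1$ and $f(l)\le\delta e^\kappa$, so $l\to1$ as $\delta\to0$. Maximality gives
\[
f'(l)<0,\qquad f''(l)\ge\kappa|f'(l)|,\qquad f(s)-f(l)\ge\delta e^\kappa(e^{-\kappa s}-e^{-\kappa l})\quad(s\ge\tfrac12).
\]
In particular $l<1$. Only $0$ and $l\cR$ contribute to $\Phi(0)$, $A$, $B$ and $D$.

For $x\in lQ_1$ we have $f(|x|)\ge f(0)$, and therefore
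\[
\Phi(x)-\Phi(0)\ge\sum_e\big(f(|x-le|)-f(l)\big).
\]
The even function $\sum_ee^{-\kappa|x-le|}$ has a positive definite Hessian at $0$, uniformly in $l\in[\frac34,1]$. So the sum above is at least $c\delta|x|^2$ in a ball whose radius does not depend on $\delta$. Outside this ball, \eqref{eq:near} bounds $\sum_ef(|x-le|)$ below by a positive constant, while $f(l)\to0$. This proves \eqref{A2}. Also $A\ge f(0)/2$ for small $\delta$, which is \eqref{A3}.

Finally, $\nabla^2a^-(le)=f''(l)\,e\otimes e+l^{-1}f'(l)(I-e\otimes e)$. With $k=l\xi$ we have $|B|\le C|f'(l)||k|$. By \eqref{eq:rigid},
\[
q\cdot D(\xi)q\ge|f'(l)|\,\big(c\kappa-C-C|f'(l)|\big)|k|^2|q|^2,
\]
where $c$ and $C$ do not depend on $\kappa$ or $\delta$. Since $f'(l)\to0$, this gives \eqref{A4}.
\end{proof}

\begin{exmp}
Every lattice in every dimension occurs for some kernel. Let $P$ be smooth, even and periodic, with $P(0)=0$ and $P\ge c|x|^2$ on $Q$. Let $0\le\chi\in C_c^\infty$ be even and constant near each lattice point, with $\sum_\ell\chi(\cdot+\ell)=1$ and $\chi(0)>\frac12$. Suppose that $\{\ell:\chi(\ell)>0\}$ generates $\Lambda$. Take $a^-=(1+P)\chi$, up to normalization. Then
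\[
\Phi=1+P,\quad A\ge2\chi(0)-1,\quad B=0,\quad D=\nabla^2P(0)\sum_\ell\chi(\ell)(1-\cos(\xi\cdot\ell)),
\]
so \eqref{A2}--\eqref{A4} hold.
\end{exmp}

\begin{exmp}
For the pair of Gaussians in \cite[Section 5]{KT}, $\widehat{a^-}(k)=\cos(hk)e^{-qk^2/2}$ with $h,q>0$. Let $k$ be an odd multiple of $\pi/h$ with $\beta:=qk^2/2\ge1$, and let $\Lambda=\frac{2\pi}k\mathbb Z$. Since $1-\cos js\le j^2(1-\cos s)$,
\[
\Phi(x)-\Phi(0)\ge\frac k\pi(1-\cos kx)\Big(e^{-\beta}-\sum_{j=2,4,\dots}j^2e^{-\beta j^2}\Big).
\]
The last factor is positive. So \eqref{A2} holds, and Theorem~\ref{thm:conv} applies for all $h$ and $q$.
\end{exmp}

\section{Relation to the Fisher--KPP equation with a non-local reaction}\label{sec:rel}

After a change of the time scale, \eqref{eq:local} is the local case of \eqref{eq:main} with $\sigma=\mu^{-1/2}$. We therefore have the following statement in the regime of large $\mu$ considered in \cite{HR}.

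\begin{cor}
Let $a^-$ and $\Lambda$ be as in Theorem~\ref{thm:radial}. For large $\mu$, equation \eqref{eq:local} has a $\Lambda$-periodic stationary solution of height of order at least $\mu^{d/4}$, which is Lyapunov stable in $L^\infty(\R^d)$. For each $u_0\in\cG$ and all $\mu\ge\mu_0(u_0)$, the solution starting from $u_0$ converges uniformly to a translate of it.
\end{cor}

The criterion \eqref{A3}--\eqref{A4} involves neither $a^+$ nor the rates. Thus, apart from borderline cases, \eqref{eq:basic} with small $\sigma$ and \eqref{eq:local} with large $\mu$ have the same stable lattices among those satisfying \eqref{A2}.

\end{document}
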